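\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}

\title{An algebraic recursion for celestial Berends-Giele currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berends-Giele (BG) recursion has been carried to the celestial sphere, but each of its steps contains integrals over off-shell momenta. In this paper we remove these integrals for any multiplicity and any helicities. We construct a gauge-invariant celestial BG current whose off-shell leg is also a conformal primary. We show that its Mack-Mellin amplitude is a rational function, generated by a quadratic recursion that involves only arithmetic. This gives the leading tree-level OPE coefficient of any number of gluons. We list its possible soft poles and the powers that can appear when two of the gluons approach each other. At every multiplicity we find, with a closed-form coefficient, a non-integer power that depends on all the spectator gluons. Finally, we extend the method to Lorenz-gauge currents with incoming and outgoing legs, and to other massless theories including gravity.
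\end{abstract}

\tableofcontents

\section{Introduction}
The Berends-Giele (BG) recursion \cite{BG} builds tree amplitudes from currents with one off-shell leg. It applies to every helicity configuration and needs no control over boundary terms. It is also algebraic: a current at one kinematic point is obtained from shorter currents at the same point.

In a basis of boost eigenstates, amplitudes transform as conformal correlators on the celestial sphere \cite{PS}, and one would like to compute these correlators recursively. The BCFW recursion was translated in \cite{PSS,HP} and scalar Feynman rules in \cite{Melton}. The celestial BG current was introduced by Tao \cite{Tao}. His recursion is no longer algebraic, since each step integrates over two or three off-shell momenta against a delta function. It was evaluated in \cite{Tao} for two on-shell gluons, and the delta functions of three and four massive momenta were named as the main obstacle to going further. The same paper found wrong conformal weights when the off-shell leg is put on the sphere, and it asked for an algebra of currents written in celestial terms.

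There has been progress on related questions. Liu and Ma \cite{LM} computed the three-point function of three massive scalars. They also found multi-particle operators in five- and six-point scalar amplitudes and conjectured that the pattern continues. Beyond the two-gluon OPE \cite{FFT,PRSY}, multi-gluon OPEs were obtained for the simplest helicity assignments in \cite{ESW} and from holomorphic triple-collinear limits in \cite{BHP,GHP}. The all-order OPE is known in the MHV sector \cite{ABCS,RSSW}. In $\phi^3$ theory the three-particle pole produces a branch cut in the OPE \cite{BHP}. For gluons, multi-particle poles first survive in the channel $1^-2^+\cdots n^+\to+$, whose celestial treatment was raised as a problem in \cite{ESW}. We are not aware of an algebraic celestial recursion that covers this channel, or general helicities.

In this paper we give such a recursion. We tie the gauge to the position of the off-shell leg, which turns the current into a gauge-invariant conformal correlator. Our main result is that, for all multiplicities and helicities, this correlator has the Mellin representation \eqref{main} with a rational Mellin amplitude generated by \eqref{rec}--\eqref{recN}. That recursion contains no integral, no delta function and no shift operator.

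The Mellin representation is due to Mack \cite{Mack} and rests on a formula of Symanzik \cite{Sym}. Mellin-space Feynman rules with one pole per propagator are known for flat conformal integrals \cite{PSV}, and there is a Mellin recursion for gluons in AdS \cite{CK}. On the celestial sphere, Mellin amplitudes have been computed for three-dimensional amplitudes \cite{Jiang} and for diagrams of time-ordered correlators \cite{PPS,PPS2}. MHV amplitudes in a scalar background reduce to contact Witten diagrams \cite{CMS}. What we add is the observation that all denominators of a light-cone BG diagram are nested sums of positive variables. A single Dirichlet integral then transforms the whole recursion at once.

Section \ref{s2} collects conventions and the integral identities we need. In section \ref{s3} we define the current, derive the recursion, work out examples, and study the soft region and the OPE limit. Section \ref{s4} treats the Lorenz-gauge current of \cite{Tao} and general massless theories. Three longer calculations are given in the appendices.

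\section{Preliminaries}\label{s2}
This section fixes our notation. Everything below is at tree level.

\subsection{Celestial amplitude and Mellin amplitude}
We use the signature $(-+++)$ and write a massless momentum as $k=\omega\hat q(z)$, where
\begin{equation}
\hat q=\tfrac12\big(1+|z|^2,\,z+\bar z,\,-i(z-\bar z),\,1-|z|^2\big),\qquad
\epsilon_+=\sqrt2\,\partial_z\hat q,\qquad \epsilon_-=\sqrt2\,\partial_{\bar z}\hat q .
\end{equation}
Then $-2\hat q_i\cdot\hat q_j=|z_{ij}|^2$ with $z_{ij}=z_i-z_j$. The point at infinity is represented by $\hat q_\infty=\frac12(1,0,0,-1)$, for which $-2\hat q_\infty\cdot k=\omega$. A massless leg is put on the sphere by $\int_0^\infty d\omega\,\omega^{\Delta-1}$. A M\"obius map $z'=(az+b)/(cz+d)$ with $ad-bc=1$ comes from a Lorentz transformation $\Lambda$, and
\begin{equation}\label{mob}
\hat q(z')=\frac{\Lambda\hat q(z)}{|cz+d|^2},\qquad
\epsilon_h(z')=\Big(\frac{cz+d}{\bar c\bar z+\bar d}\Big)^{h}\Lambda\epsilon_h(z)+\text{a multiple of }\hat q(z').
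\end{equation}

In the Mellin representation \cite{Mack}, a correlator of $n+1$ primaries is a contour integral of $M\prod_{a<b}\Gamma(\delta_{ab})|z_{ab}|^{-2\delta_{ab}}$ over $(n+1)(n-2)/2$ independent variables. The function $M$ is the Mellin amplitude. For operators with spin it includes the tensor structures, which here are integer powers of $z_{ab}$ and $\bar z_{ab}$.

\subsection{BG current}
Let $P$ be a word of length $|P|$ in distinct particle labels. For a quantity carried by one letter, such as $k_i$ or $\omega_i$, a subscript $P$ means the sum over the letters of $P$. For a quantity carried by two letters it means the sum over unordered pairs. For example,
\begin{equation}\label{sij}
s_{ij}=\omega_i\omega_j|z_{ij}|^2,\qquad s_P=\sum_{\{i,j\}\subset P}s_{ij}=-k_P^2 .
\end{equation}
The currents $A_P$ are the coefficients of $e^{ik_P\cdot x}\,T^P$ in a solution of the Yang-Mills equation, where $T^P$ is the ordered product of color generators. In any gauge they satisfy
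\begin{align}\label{YM}
k_P^2A_P-k_P(k_P\cdot A_P)={}&\sum_{P=XY}\big[(k_X-k_Y)\,A_X\!\cdot\! A_Y+A_Y\,(k_P+k_Y)\!\cdot\! A_X-A_X\,(k_P+k_X)\!\cdot\! A_Y\big]\nonumber\\
&+\sum_{P=XYZ}\big[2A_Y\,A_X\!\cdot\! A_Z-A_Z\,A_X\!\cdot\! A_Y-A_X\,A_Y\!\cdot\! A_Z\big].
\end{align}
The sums run over splittings into nonempty consecutive sub-words. The Lorenz gauge $k_P\cdot A_P=0$ gives the usual BG recursion, and the celestial current of \cite{Tao} is
\begin{equation}\label{tao}
\mathcal{A}_{P}(p)=\int\prod_{i\in P}d\omega_i\,\omega_i^{\Delta_i-1}\,A_{P}\;\delta^{(4)}(k_P-p).
\end{equation}
As in \cite{Tao}, the on-shell legs are all incoming or all outgoing until section \ref{s4}. The two cases differ by $(-1)^{|P|-1}$, so we take $k_i=\omega_i\hat q_i$. The points $z_i$ are distinct.

\subsection{Gamma averages}
For a function of positive variables $y_1,\dots,y_N$ we define
\begin{equation}
\langle f\rangle=\int\prod_k\frac{dy_k\,y_k^{a_k-1}e^{-y_k}}{\Gamma(a_k)}\;f(y).
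\end{equation}
The average factorizes on functions of disjoint sets of variables, and $\langle y_k\rangle=a_k$. Put $\Sigma=\sum_ky_k$ and $a=\sum_ka_k$, and let $f$ be homogeneous of degree $e$. Doing the integral over $\Sigma$ gives
\begin{align}
\int\prod_kdy_k\,y_k^{a_k-1}\,\delta(1-\Sigma)\,f&=\frac{\prod_k\Gamma(a_k)}{\Gamma(a+e)}\,\langle f\rangle,\label{simplex}\\
\langle\Sigma^pf\rangle&=\frac{\Gamma(a+e+p)}{\Gamma(a+e)}\,\langle f\rangle .\label{rule}
\end{align}
If $\langle f\rangle$ converges absolutely, so does \eqref{rule} when $\re(a+e+p)>0$. These are the classical Dirichlet identities. They express the independence of a sum of gamma variables from their ratios \cite{Lukacs}.

We also need the inverse of \eqref{simplex}. When $a+e=\nu$, the integrand $\Sigma^{-\nu}f\prod_k y_k^{a_k-1}dy_k$ is scale invariant. The slice $\Sigma=1$ can then be replaced by $y_1=1$, on which \eqref{simplex} is an ordinary Mellin transform. Its inverse is
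\begin{equation}\label{inv}
\Sigma^{-\nu}f(y)=\frac1{\Gamma(\nu)}\int_{a=\nu-e}[da]\;\langle f\rangle\prod_k\Gamma(a_k)\,y_k^{-a_k},\qquad [da]=\prod_{k\geq2}\frac{da_k}{2\pi i}.
\end{equation}
This holds pointwise for continuous $f$, on any vertical contour where $\langle f\rangle$ converges absolutely and grows at most polynomially. The Gamma functions make the integral absolutely convergent.

\section{Celestial BG current in Mellin space}\label{s3}
We now put all legs of the gluon current on the sphere and derive its recursion. We take $P=12\cdots n$ with $n\geq 2$. The gluons have helicities $h_i$, and we normalize the one-particle states as $\epsilon_{h_i}/\sqrt2$.

\subsection{A gauge-invariant current}
Let the off-shell leg sit at a point $z_0$ different from all $z_i$. Then $\hat q_0\cdot k_I\neq0$ for every sub-word $I$. A gauge transformation with parameters $\Omega_I$ changes $A_I$ by a multiple of $k_I\Omega_I$, plus terms built from shorter words. Hence any solution of \eqref{YM} can be brought, word by word, to the gauge
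\begin{equation}
\hat q_0\cdot A^{(0)}_I=0 .
\end{equation}
Appendix \ref{aA} shows that in this gauge the solution is fixed by the momenta and helicities. So $A^{(0)}_P$ depends neither on the gauge we started from nor on the pure gauge terms in the external wave functions. It is the field dressed with a null Wilson line along $\hat q_0$, an object familiar from \cite{BPS,Kotko}.

We define the celestial current with off-shell mass $m$ by
\begin{equation}\label{def}
\C_P^h=2m^{2-2\nu}\int\prod_{i=1}^nd\omega_i\,\omega_i^{\Delta_i-1}\,\delta(k_P^2+m^2)\,
\frac{\sqrt2\,\epsilon_h(z_0)\cdot A_P^{(0)}}{(-2\hat q_0\cdot k_P)^{\Delta_0}},
\end{equation}
where
\begin{equation}
2\nu=\sum_{i=1}^n(\Delta_i-1)+1-\Delta_0 .
\end{equation}
The factor contracted with $A_P^{(0)}$ is the massive spin-one primary wave function with two-dimensional spin $h=\pm1$ \cite{LZ}, up to a multiple of $\hat q_0$ that drops out.

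Under \eqref{mob} the gauge condition moves together with $z_0$. The extra multiple of $\hat q_i$ in $\epsilon_{h_i}$ is pure gauge, and the extra multiple of $\hat q_0$ in $\epsilon_h(z_0)$ is annihilated by $A_P^{(0)}$. After rescaling the energies we find, with $h_0=h$,
\begin{equation}
\C_P^h(z'_0,\dots,z'_n)=\prod_{a=0}^n(cz_a+d)^{\Delta_a+h_a}(\bar c\bar z_a+\bar d)^{\Delta_a-h_a}\;\C_P^h(z_0,\dots,z_n).
\end{equation}
Thus all $n+1$ legs are primaries with the correct weights. This removes the difficulty met in appendix B of \cite{Tao}.

Nothing is lost by sending $z_0\to\infty$ after multiplying by $|z_0|^{2\Delta_0}(-z_0/\bar z_0)^h$. We keep the name $\C_P^h$ for the limit. The gauge is now the ordinary light-cone gauge, and the contraction picks out the transverse helicity component $A_P^h$. This component has degree $1-n$ in the energies, so the integral over their overall scale gives
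\begin{equation}\label{C}
\C_P^h=\int\prod_{i=1}^nd\omega_i\,\omega_i^{\Delta_i-1}\,\delta(1-\omega_P)\;s_P^{-\nu}A_P^h .
\end{equation}

\subsection{Recursion relation}\label{s32}
In appendix \ref{aA} we rewrite \eqref{YM} in light-cone gauge as a quadratic system for $A^h_P$ and an auxiliary current $G_P^h$:
\begin{align}
s_PA_P^h&=\sum_{P=XY}\big[V^h(X,Y)-V^h(Y,X)\big],\nonumber\\
V^h(X,Y)&=\frac{K^h_{XY}}{\omega_Y}A_X^hA_Y^h+\frac{\omega_XK^{-h}_{XY}}{\omega_P\,\omega_Y}A_X^hA_Y^{-h}
+K^0_{XY}\Big(\frac{\omega_P}{\omega_Y}G_X^h+G_X^{-h}\Big)A_Y^h,\label{lc}\\
\omega_P^3\,G_P^h&=\sum_{P=XY}\big[\omega_XA_X^hA_Y^{-h}-\omega_YA_X^{-h}A_Y^h\big].\nonumber
\end{align}
The initial conditions are $A_i^{h_i}=1$, $A_i^{-h_i}=0$ and $G_i^\pm=0$. The three numerators are
\begin{equation}\label{K}
\big(K^+_{XY},\,K^-_{XY},\,K^0_{XY}\big)=\sum_{i\in X,\,j\in Y}s_{ij}\Big(\frac1{z_{ij}},\,\frac1{\bar z_{ij}},\,\frac1{|z_{ij}|^2}\Big).
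\end{equation}
On the physical locus \eqref{sij}, $K^0_{XY}$ is just $\omega_X\omega_Y$. Writing it as in \eqref{K} makes every vertex linear in the $s_{ij}$.

We now forget the relation between $s_{ij}$ and $\omega_i$. We use \eqref{lc} to define $A_P^h$ and $G_P^h$ as functions of independent positive variables $s_{ij}$ and $\omega_i$, with $s_P$ still the sum over pairs. By induction both have degree zero in the $s_{ij}$, and their degrees in the $\omega_i$ are $1-|P|$ and $-|P|$. Give $s_{ij}$ the parameter $\delta_{ij}$ and $\omega_i$ the parameter $\lambda_i+1$, and set
\begin{equation}
M_P^h=\langle A_P^h\rangle,\qquad N_P^h=\langle G_P^h\rangle .
\end{equation}

These averages can be computed one vertex at a time. In a splitting $P=XY$, the currents of $X$, the currents of $Y$ and the numerators \eqref{K} depend on three disjoint sets of variables. The numerators average to
\begin{equation}\label{S}
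\big(S^+_{XY},\,S^-_{XY},\,S^0_{XY}\big)=\sum_{i\in X,\,j\in Y}\delta_{ij}\Big(\frac1{z_{ij}},\,\frac1{\bar z_{ij}},\,\frac1{|z_{ij}|^2}\Big).
\end{equation}
For the energies in $X$, the number $a+e$ in \eqref{rule} is $\lambda_X+1$ for $A_X$ and $\lambda_X$ for $G_X$. Therefore
\begin{equation}
\langle\omega_XA_X\rangle=(\lambda_X+1)M_X,\qquad
\langle A_X/\omega_X\rangle=M_X/\lambda_X,\qquad
\langle\omega_XG_X\rangle=\lambda_XN_X .
\end{equation}
The remaining factors follow from \eqref{rule} applied to all the variables of $P$:
\begin{enumerate}
\item In the second term of $V^h$, $1/\omega_P$ multiplies a function of degree $2-|P|$. It gives $1/(\lambda_P+1)$.
\item In the third term, $\omega_P/\omega_Y=1+\omega_X/\omega_Y$ gives $\lambda_P/\lambda_Y$.
\item In $G_P^h$, $1/\omega_P^3$ multiplies a function of degree $3-|P|$. It gives $1/(\lambda_P)_3$, where $(x)_k=x(x+1)\cdots(x+k-1)$.
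\item The propagator $1/s_P$ multiplies a function of degree one in the $s_{ij}$. It gives $1/\delta_P$.
\end{enumerate}
We arrive at the celestial BG recursion in algebraic form:
\begin{align}
\delta_P\,M_P^h&=\sum_{P=XY}\big[U^h(X,Y)-U^h(Y,X)\big],\label{rec}\\
U^h(X,Y)&=\frac{S^h_{XY}}{\lambda_Y}M_X^hM_Y^h+\frac{(\lambda_X+1)S^{-h}_{XY}}{(\lambda_P+1)\lambda_Y}M_X^hM_Y^{-h}
+S^0_{XY}\Big(\frac{\lambda_P}{\lambda_Y}N_X^h+N_X^{-h}\Big)M_Y^h,\label{recU}\\
(\lambda_P)_3\,N_P^h&=\sum_{P=XY}\big[(\lambda_X+1)M_X^hM_Y^{-h}-(\lambda_Y+1)M_X^{-h}M_Y^h\big],\label{recN}
\end{align}
with $M_i^{h_i}=1$, $M_i^{-h_i}=0$ and $N_i^\pm=0$.

Let us check convergence. Expanding \eqref{lc} writes $A_P^h$ as a finite sum of terms $c(z,\bar z)f(s)g(\omega)$. Here $g$ is positive and $f$ is a product of ratios $s_{ij}/s_I\leq1$. In every use of \eqref{rule} above, $a+e+p$ is one of $\delta_I$, $\lambda_I$, $\lambda_I+1$, $\lambda_I+2$. So all averages converge absolutely, term by term, when
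\begin{equation}\label{contour}
\re\delta_{ij}>0,\qquad \re\lambda_i>0 .
\end{equation}

It remains to recover $\C_P^h$. Apply \eqref{inv} to $s_P^{-\nu}f(s)$, restore $s_{ij}=\omega_i\omega_j|z_{ij}|^2$, and insert the result in \eqref{C}. The energy $\omega_i$ then appears with the power $\Delta_i-1-\sum_{j\neq i}\delta_{ij}$. Its modulus does not depend on $\operatorname{Im}\delta_{ij}$, so the integrals can be exchanged. The energy integral is \eqref{simplex} for $g$, with $a+e=\Delta_0$. Summing over the terms, we obtain our main formula:
\begin{equation}\label{main}
\boxed{\;\C_P^h=\frac{1}{\Gamma(\nu)\Gamma(\Delta_0)}\int[d\delta]\;M_P^h(\delta,\lambda)\,\prod_{i<j}\frac{\Gamma(\delta_{ij})}{|z_{ij}|^{2\delta_{ij}}}\prod_{i=1}^n\Gamma(\lambda_i+1)\;}
\end{equation}
with
\begin{equation}\label{constr}
\delta_P=\nu,\qquad \lambda_i=\Delta_i-1-\sum_{j\neq i}\delta_{ij}.
\end{equation}
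It holds on any vertical contour obeying \eqref{contour}. Such a contour exists if all $\re\Delta_i>1$ and $\re\nu$ is small and positive. It also exists for any $\re\nu>0$ if the $\re\Delta_i$ are large enough. Other weights are reached by the continuation of subsection \ref{s34}.

Equation \eqref{main} is the Mellin representation with $z_0=\infty$ and $\delta_{0i}=\lambda_i+1$. The constraints \eqref{constr} are imposed only at the end. Inside the recursion, all sub-words are evaluated at one point $(\delta,\lambda)$.

Three properties follow directly from the recursion.
\begin{enumerate}
\item $M_P^h$ is rational. Its poles in $(\delta,\lambda)$ lie at $\delta_I=0$ and $\lambda_I=0,-1,-2$, for consecutive sub-words $I$. There are $O(n^3)$ splittings of sub-words, and the sums \eqref{S} are differences of partial sums. One value of $M_P^h$ therefore costs $O(n^3)$ operations.
\item The coefficients depend only on the sets of letters in $X$ and $Y$, and the right-hand sides are antisymmetric in $X\leftrightarrow Y$. After contraction with $T^P$ every product becomes a commutator. By induction $\sum_PM_P^hT^P$ is a Lie series, which is equivalent to the shuffle identities \cite{Ree}. We thus have an algebra of currents in celestial variables, analogous to the Lie polynomials of \cite{FMM}.
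\item No information is lost. For $\delta_{ij}=s_{ij}$ and $\lambda_i=t\omega_i$, the limit $t\to\infty$ turns the recursion into \eqref{lc}, so $t^{n-1}M_P^h\to A_P^h$. In particular the pole at $\delta_P=0$ determines the $(n+1)$-gluon amplitude.
\end{enumerate}

\subsection{Examples}
For two gluons \eqref{main} contains no integral, since $\delta_{12}=\nu$. The recursion gives
\begin{equation}
M^+_{1^+2^+}=\frac{\lambda_{12}}{\lambda_1\lambda_2\,z_{12}},\qquad
M^-_{1^-2^+}=\frac{\lambda_1+1}{(\lambda_{12}+1)\lambda_2\,z_{12}},\qquad
M^+_{1^-2^+}=\frac{\lambda_2+1}{(\lambda_{12}+1)\lambda_1\,\bar z_{12}},
\end{equation}
and hence
\begin{equation}
\C^+_{1^+2^+}=\frac{B(\Delta_1-1-\nu,\Delta_2-1-\nu)}{z_{12}\,|z_{12}|^{2\nu}},\qquad
\C^-_{1^-2^+}=\frac{B(\Delta_1+1-\nu,\Delta_2-1-\nu)}{z_{12}\,|z_{12}|^{2\nu}} .
\end{equation}
These are conformal three-point functions. At $\nu=0$ they are the gluon OPE coefficients of \cite{PRSY}.

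Next we take any $n$, with all helicities positive or with one negative helicity at position $l$. The solutions are
\begin{equation}\label{PT}
M^+_{+\cdots+}=\frac{\lambda_P}{\lambda_1\cdots\lambda_n\;z_{12}\cdots z_{n-1,n}},\qquad
M^-_{+\cdots-\cdots+}=\frac{\lambda_l(\lambda_l+1)}{(\lambda_P+1)\,\lambda_1\cdots\lambda_n\;z_{12}\cdots z_{n-1,n}},
\end{equation}
together with $M^-_{+\cdots+}=0$. Indeed, the $N$ terms do not contribute, and after substitution \eqref{rec} reduces in both cases to
\begin{equation}
\sum_{k=1}^{n-1}z_{k,k+1}\sum_{i\leq k<j}\frac{\delta_{ij}}{z_{ij}}=\sum_{i<j}\delta_{ij}=\delta_P .
\end{equation}
This is the Mellin form of the known Parke-Taylor currents \cite{BG}.

The first current with a multi-particle pole is $P=1^-2^+3^+$ with $h=+$. We have $N_{12}^+=-(\lambda_2+1)/(\lambda_{12})_3$ and $N_{12}^-=(\lambda_1+1)/(\lambda_{12})_3$, and one more step gives
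\begin{align}\label{three}
\delta_PM_P^+={}&\frac{\lambda_P(\lambda_2+1)}{\lambda_1\lambda_3(\lambda_{12})_2}\,\frac{S^+_{12,3}}{\bar z_{12}}
+\frac{(\lambda_1+1)(\lambda_3+1)}{\lambda_2(\lambda_P+1)(\lambda_{12})_2}\,\frac{S^-_{12,3}}{z_{12}}\nonumber\\
&+\frac{(\lambda_{23})_2}{\lambda_1\lambda_2\lambda_3(\lambda_P+1)}\,\frac{S^-_{1,23}}{z_{23}}
+\frac{\lambda_3(\lambda_1+1)-\lambda_P(\lambda_2+1)}{\lambda_3(\lambda_{12})_3}\,S^0_{12,3}.
\end{align}
This example already includes the quartic vertex.

\subsection{Soft region}\label{s34}
The integral \eqref{C} converges term by term for $\re\Delta_i>1$ and $\re\nu\leq0$. This follows from $f\leq1$, the convergence of $\langle g\rangle$, and the boundedness of $s_P$ on the simplex. It also converges wherever a contour \eqref{contour} exists. Singularities outside these regions come from sets of gluons that become soft together. For a set $S$ of letters we write
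\begin{equation}
L_S=\sum_{i\in S}(\Delta_i-1).
\end{equation}
In appendix \ref{aB} we show that $\C_P^h$ is meromorphic in all the $\Delta_i$ and in $\nu$. It has at most simple poles, located at
\begin{equation}\label{poles}
L_S=0,-1,-2,\dots\quad(|S|\leq n-2),\qquad L_S-\nu=0,-1,-2,\dots\quad(|S|=n-1).
\end{equation}
Moreover, $S$ must be a consecutive sub-word of $P$, or a consecutive sub-word with one letter removed. Of the $2^n-2$ possible soft sets, only $O(n^3)$ can therefore produce poles.

\subsection{The OPE limit}
Consider a color-ordered tree amplitude in which the adjacent gluons of $P$ become collinear, with all $z_{ij}=O(t)$. By \eqref{lc}, $A_X\sim t^{1-|X|}$ and $G_X\sim t^{2-|X|}$ for sub-words $X$ of $P$. The leading diagrams are therefore those in which $P$ is attached to the rest by a single transverse line. This is the standard statement that $A_P^h$ is the multi-collinear splitting amplitude \cite{CG,DFM}.

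As in \cite{PRSY}, the leading OPE is the Mellin transform of this leading term. Separating the total energy from the energy fractions, we find in color-ordered form
\begin{equation}\label{ope}
\mathcal{O}^{h_1}_{\Delta_1}(z_1)\cdots\mathcal{O}^{h_n}_{\Delta_n}(z_n)\sim\sum_{h=\pm}\C_P^h\big|_{\nu=0}\;\mathcal{O}^h_{\Delta_0}(z_n),\qquad \Delta_0=\sum_i\Delta_i-n+1 .
\end{equation}
The value $\nu=0$ is the limit $\nu\to0^+$ of \eqref{main}, in which the zero of $1/\Gamma(\nu)$ meets the pole $1/\delta_P$. One can avoid the limit by inserting $1=\sum_{i<j}s_{ij}/s_P$ in \eqref{C}:
\begin{equation}\label{nu0}
\C_P^h\big|_{\nu=0}=\sum_{i<j}|z_{ij}|^2\;\C_P^h\big|_{\nu=1,\ \Delta_i\to\Delta_i+1,\ \Delta_j\to\Delta_j+1}.
\end{equation}
In the term $(i,j)$ we take $\re\delta_{ij}$ close to $1$ and the other real parts small. This contour is allowed whenever all $\re\Delta_k>1$. Equations \eqref{rec}--\eqref{main} and \eqref{nu0} thus give the leading OPE coefficient of any number of gluons with any helicities. No ordering among the separations $z_{ij}$ is assumed.

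We can now let two gluons $a$ and $b$ of the cluster approach each other, with the other points fixed. Take $n\geq3$ and generic weights with $\re\Delta_i>1$. In appendix \ref{aB} we show that the asymptotic expansion of the OPE coefficient contains only terms of the form
\begin{equation}\label{powers}
|z_{ab}|^{2\sigma}z_{ab}^{\,k}\,\bar z_{ab}^{\,l},\qquad k,l\in\mathbb{Z},\qquad \sigma=0\ \text{ or }\ \sigma=L_{I\setminus\{a,b\}},
\end{equation}
where $I$ is a consecutive sub-word containing $a$ and $b$.

The exponent with $I=P$ does occur at every multiplicity. Take $P=1^-2^+\cdots n^+$ and put $L=\sum_{j=3}^n(\Delta_j-1)$. In appendix \ref{aC} we compute the leading term of the series with $\sigma=L$:
\begin{equation}\label{branch}
\C_P^+\big|_{\nu=0}\supset\Gamma(1-L)\,B(\Delta_1+L,\Delta_2+L+1)\;\frac{z_{12}}{\bar z_{12}}\,
\frac{|z_{12}|^{2L}}{z_{23}\cdots z_{n-1,n}\,z_{2n}}\;\prod_{j=3}^n\frac{\Gamma(\Delta_j-1)}{|z_{2j}|^{2(\Delta_j-1)}} .
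\end{equation}
The corrections are of relative order $|z_{12}|$. For $n=3$ the same term follows from \eqref{main} and \eqref{three}, by taking the residue at $\lambda_3=0$ and using Barnes' first lemma.

The term \eqref{branch} corresponds to the dimension $\Delta_1+\Delta_2+2L$ in the $12$ channel, which depends on every spectator. It cannot arise from iterating a two-gluon OPE with only integer powers. It is a pure Yang-Mills, all-multiplicity counterpart of the three-particle $\phi^3$ branch cut of \cite{BHP} and of the scalar multi-particle exchanges of \cite{LM}.

\section{From gluons to general massless theories}\label{s4}
The derivation above used the nesting of the propagators more than the details of the vertices. In this section we apply it to any massless theory whose tree currents $J_P$ have polynomial numerators and denominators $s_I$. This covers the Lorenz-gauge current \eqref{tao} and Einstein gravity in de Donder gauge \cite{GJ}.

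We now allow both directions, $k_i=\eta_i\omega_i\hat q_i$ with $\eta_i=\pm1$. In the propagators we use
\begin{equation}
\sigma_I=\sum_{\{i,j\}\subset I}x_{ij}\,\omega_i\omega_j,\qquad
x_{ij}=\begin{cases}|z_{ij}|^2,&\eta_i=\eta_j,\\ e^{i\theta}|z_{ij}|^2,&\eta_i\neq\eta_j,\end{cases}
\end{equation}
with $0\leq\theta<\pi$. For a common direction $\theta$ plays no role. Otherwise $\theta\to\pi$ is the Feynman prescription $\sigma_I\to-k_I^2+i0$.

By inserting factors $\sigma_I/\sigma_I$ at the higher vertices, we can write the current as a sum over binary trees,
\begin{equation}
J_P=\sum_{\T}\frac{n_\T(\omega)}{\prod_{I\in\T}\sigma_I}.
\end{equation}
Here $\T$ is the set of the $n-1$ propagator labels of the tree, and $n_\T$ is a polynomial in the energies. We replace the denominators by sums $s_I$ of independent variables $s_{ij}$ and average over these variables only. The propagators strictly inside $I$ have total degree $2-|I|$, so \eqref{rule} turns $1/s_I$ into $1/(\delta_I-|I|+1)$. The Mellin amplitude is therefore
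\begin{equation}\label{gen}
\M_P=\sum_\T\frac{n_\T(\omega)}{\prod_{I\in\T}(\delta_I-|I|+1)} .
\end{equation}
It obeys the flat recursion with only the propagators changed. For Lorenz-gauge gluons, \eqref{YM} gives
\begin{align}\label{lor}
(\delta_P-|P|+1)\M_P={}&\sum_{P=XY}\big[(k_Y-k_X)\,\M_X\!\cdot\!\M_Y+2\M_X\,k_X\!\cdot\!\M_Y-2\M_Y\,k_Y\!\cdot\!\M_X\big]\nonumber\\
&-\sum_{P=XYZ}\frac{\sigma_{XY}\big[2\M_Y\,\M_X\!\cdot\!\M_Z-\M_Z\,\M_X\!\cdot\!\M_Y-\M_X\,\M_Y\!\cdot\!\M_Z\big]}{\delta_{XY}-|XY|+1},
\end{align}
with $\M_i=\epsilon_{h_i}$.

To invert, we write $J_P=\sigma_P^{\,r}\cdot\sigma_P^{-r}J_P$ for a positive integer $r$ and use \eqref{inv} with $\nu=r$. The inversion formula continues analytically from $\theta=0$ to every $\theta<\pi$. Indeed, $\sum\operatorname{Im}\delta_{ij}=0$ on the contour, so the phases grow at most as $\exp(\frac\theta2\sum|\operatorname{Im}\delta_{ij}|)$. The Gamma functions decay as $\exp(-\frac\pi2\sum|\operatorname{Im}\delta_{ij}|)$, up to powers. For $\re u_i>0$ we can then do the energy integrals:
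\begin{equation}\label{pos}
\int\prod_id\omega_i\,\omega_i^{\Delta_i-1}e^{-u_i\omega_i}J_P
=\frac1{\Gamma(r)}\int[d\delta]\prod_{i<j}\frac{\Gamma(\delta_{ij})}{x_{ij}^{\delta_{ij}}}\;
\big(\sigma_P^{\,r}\M_P\big)\Big|_{\omega_i\to-\partial/\partial u_i}\prod_i\frac{\Gamma(\gamma_i)}{u_i^{\gamma_i}} .
\end{equation}
Here $\delta_P=n-1+r$ and $\gamma_i=\Delta_i-\sum_{j\neq i}\delta_{ij}$. The contour must satisfy $\re\delta_{ij}>0$, $\re\gamma_i>0$, and $\re\delta_I>|I|-1$ for each propagator. For color-ordered currents we can take $r=1$, with $\re\delta_{i,i+1}$ slightly above $1$. In general we take $r$ large enough to allow all $\re\delta_{ij}>1$. In both cases the conditions on $\gamma_i$ hold for large $\re\Delta_i$.

For a common direction and $u_i=-\hat q_i\cdot Y$, with $Y$ future timelike, the left-hand side of \eqref{pos} is the Laplace transform $\int d^4p\,e^{p\cdot Y}\mathcal{A}_P(p)$ of \eqref{tao}. This transform determines $\mathcal{A}_P$. Hence \eqref{lor} and \eqref{pos} solve the recursion of \cite{Tao} at every multiplicity, and its delta functions of three and four massive momenta never have to be evaluated. For $u_i=\varepsilon-i\eta_i\hat q_i\cdot x$, the same formula gives the regulated position-space current for any choice of directions.

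\section{Conclusions and outlooks}
We have constructed a gauge-invariant celestial BG current with all legs on the sphere, and shown that its Mellin amplitude is a rational function obeying an algebraic recursion. This gives the leading OPE coefficient of any number of gluons. We have restricted its soft poles and short-distance powers, and exhibited a non-integer power at every multiplicity. A simpler version of the recursion holds for general massless theories.

The Mellin form has two advantages. The recursion is as cheap as the flat one, and it is written entirely in celestial variables. Also, the effect of each propagator is reduced to a single pole, while all the transcendental dependence sits in a measure that is the same for every helicity configuration.

Several problems remain. The final contour integral in \eqref{main} has not been evaluated in general. For $n>3$ it has more variables than the energy integral \eqref{C}, so its use is analytic rather than numerical. The lists \eqref{poles} and \eqref{powers} are upper bounds, and we have not shown that every entry occurs for every helicity configuration. For mixed directions, a celestial amplitude still requires the limit $\theta\to\pi$ and the LSZ integral of \eqref{pos}, which we have not carried out. Finally, we derived \eqref{rec} from the bulk equation of motion. It would be interesting to obtain it from consistency conditions on the sphere, and to combine it with the sewing procedure of \cite{Tao} at one loop.

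\appendix
\section{The light-cone recursion}\label{aA}
Here we derive \eqref{lc}. Light-cone Feynman rules are standard, see for example \cite{Thorn}, but we need this particular form.

Take $\hat q_\infty\cdot A=0$, and let bold letters denote the components $1,2$. Put $D_P=k_P\cdot A_P$ and $\bK=\omega_Y\mathbf{k}_X-\omega_X\mathbf{k}_Y$. Then $A_X\cdot A_Y=\bA_X\cdot\bA_Y$, and
\begin{equation}
k_Y\cdot A_X=\frac{\omega_YD_X-\bK\cdot\bA_X}{\omega_X},\qquad
k_X\cdot A_Y=\frac{\omega_XD_Y+\bK\cdot\bA_Y}{\omega_Y}.
\end{equation}
Contracting \eqref{YM} with $\hat q_\infty$ gives
\begin{equation}
\omega_PD_P=-\sum_{P=XY}(\omega_X-\omega_Y)\,\bA_X\cdot\bA_Y ,
\end{equation}
which fixes the one remaining non-transverse component of $A_P$. We substitute this into the transverse part of \eqref{YM} and use
\[
\mathbf{k}_X-\mathbf{k}_Y-\frac{\omega_X-\omega_Y}{\omega_P}\,\mathbf{k}_P=\frac{2\bK}{\omega_P}.
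\]
The result is
\begin{align}\label{vec}
\frac{s_P}2\bA_P={}&\sum_{P=XY}\Big[\frac{\bK\cdot\bA_X}{\omega_X}\bA_Y+\frac{\bK\cdot\bA_Y}{\omega_Y}\bA_X-\frac{\bA_X\cdot\bA_Y}{\omega_P}\bK\Big]\nonumber\\
&+\sum_{P=XYZ}\big[\alpha\,(\bA_X\cdot\bA_Y)\bA_Z+\beta\,(\bA_Y\cdot\bA_Z)\bA_X-(\bA_X\cdot\bA_Z)\bA_Y\big],
\end{align}
where
\begin{equation}
\alpha=\frac{\omega_X\omega_P-\omega_Y\omega_Z}{\omega_{XY}^2},\qquad
\beta=\frac{\omega_Z\omega_P-\omega_X\omega_Y}{\omega_{YZ}^2}.
\end{equation}
Since $s_P$ and $\omega_P$ are positive, the solution is unique.

Now write $\bA=\frac12\big[A^+(1,-i)+A^-(1,i)\big]$. The complex components of $\bK$ are
\[
K^1+iK^2=\sum_{i\in X,j\in Y}\omega_i\omega_jz_{ij}=K^-_{XY},\qquad K^1-iK^2=K^+_{XY}.
\]
The first line of \eqref{vec} contributes to $s_PA_P^h$ the terms
\begin{equation}
\frac{\omega_PK^h_{XY}}{\omega_X\omega_Y}A_X^hA_Y^h+\frac{K^{-h}_{XY}}{\omega_P}\Big(\frac{\omega_X}{\omega_Y}A_X^hA_Y^{-h}+\frac{\omega_Y}{\omega_X}A_X^{-h}A_Y^h\Big).
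\end{equation}
These are the first two terms of $V^h$ after antisymmetrization. The second line contributes
\begin{equation}
\big[\alpha A_X^hA_Y^{-h}+(\alpha-1)A_X^{-h}A_Y^h\big]A_Z^h+A_X^h\big[(\beta-1)A_Y^hA_Z^{-h}+\beta A_Y^{-h}A_Z^h\big].
\end{equation}
We have
\[
(\alpha-1)\,\omega_{XY}^2=(\beta-1)\,\omega_{YZ}^2=\omega_X\omega_Z-\omega_Y\omega_P .
\]
So the first bracket, summed over the splittings of $W=XY$, equals $\omega_W(\omega_PG_W^h+\omega_ZG_W^{-h})$. The second bracket, summed over the splittings of $W=YZ$, equals $-\omega_W(\omega_PG_W^h+\omega_XG_W^{-h})$. Together they give the third term of $V^h$ after antisymmetrization, and \eqref{lc} follows.

\section{Soft poles and short-distance powers}\label{aB}
We use the following theorem on Euler-Mellin integrals \cite{NP,BFP}. Let $f_1,\dots,f_r$ be polynomials with positive coefficients, and suppose that the Newton polytope of their product has full dimension. Then $\int_{\mathbb{R}_+^N}y^a\prod_kf_k^{-t_k}\,dy/y$ continues to an entire function of $(a,t)$ multiplied by
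\begin{equation}\label{bfp}
\prod_w\Gamma\Big(w\cdot a-\sum_kt_k\operatorname{ord}_wf_k\Big).
\end{equation}
Here $w$ runs over the primitive inward normals of the facets, and $\operatorname{ord}_wf$ is the lowest $w$-weight of a monomial of $f$. The continuation is made by integrations by parts. It is a finite sum of convergent integrals of the same type with rational coefficients.

By subsection \ref{s32}, $\C_P^h$ is a finite sum of Laurent monomials in $z_{ij},\bar z_{ij}$ times integrals
\begin{equation}\label{I}
\int\prod_id\omega_i\,\omega_i^{\Delta_i-1+m_i}\,\delta(1-\omega_P)\;s_P^{-\nu}\prod_{I\in\T}\omega_I^{-p_I}s_I^{-q_I}.
\end{equation}
The set $\T$ consists of the sub-words of length at least two in a planar binary tree, so any two members are nested or disjoint. The $m_i$ are integers. We can make $p_I$ and $q_I$ positive integers by multiplying and dividing, and expanding the numerators. We then trade the delta function for a power of $\omega_P$ and set one energy to $1$. The theorem now applies, with weights $w=(w_1,\dots,w_n)$ defined up to a common shift.

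\paragraph{Soft poles.}
The face of the Newton polytope selected by $w$ is the sum of the lowest-weight faces of the factors $\omega_I$ and $s_I$. Call two letters \emph{tied} if exchanging them relates two lowest monomials of one factor. The ties span the directions of the face. A tie between $i$ and $j$ in $I$ requires that $w_i=w_j$ and that at most one letter of $I$ has smaller weight.

The face is a facet only if the ties connect the letters into exactly two classes. Then $w=1$ on one class $S$ and $w=0$ on the other. Every tie inside $S$ comes from a member $I\in\T$ with $|I\setminus S|\leq1$. The maximal members with this property are disjoint, and $S$ is connected. So $S$ is a single letter or lies inside one of them. In the second case $S$ is $I$, or $I$ with one letter removed.

The corresponding argument in \eqref{bfp} is $L_S$ plus an integer, with an extra $-\nu$ exactly when $|S|=n-1$. There are no poles at positive integer values of $L_S$ or $L_S-\nu$, because those hyperplanes meet the region of convergence. This proves \eqref{poles}.

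\paragraph{Short-distance powers.}
Set $\nu=0$, treat $x=|z_{ab}|^2$ in the denominators of \eqref{I} as an independent variable, and apply $\int dx\,x^{\delta-1}$. A strip of convergence exists, by \eqref{main} and \eqref{nu0} applied term by term. The transform is again an Euler-Mellin integral, and its polytope has full dimension for $n\geq3$. Poles to the left of the strip come from facets on which $x$ has positive weight. We normalize this weight to $1$ and assume $w_a\leq w_b$.

In a factor $s_I$ containing $a$ and $b$, the monomial $x\omega_a\omega_b$ is lowest exactly when $w_j\geq w_b+1$ for all other $j\in I$. The other lowest monomials are then $\omega_a\omega_j$ with $w_j=w_b+1$, together with $\omega_b\omega_j$ if $w_a=w_b$. In all other cases the lowest monomials are related by exchanging letters of equal weight. The face therefore imposes only ties and relations $w_j=w_b+1$. The letters $j$ in these relations are tied to each other in the largest such $I$.

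For a facet, these conditions must fix $w$ up to the common shift. One possibility is $w=0$. The other is that there are two classes, with $w=1$ on a class $S$ containing neither $a$ nor $b$. A tie inside $S$ then comes from a member with $|I\setminus S|\leq1$ or with $I\setminus S=\{a,b\}$, and some member of the second kind meets $S$. The largest member of the second kind cannot lie inside one of the first kind. Since $S$ is connected, $S=I\setminus\{a,b\}$ for that member.

The poles on the left are thus at $\delta\in\mathbb{Z}$ and $\delta\in-L_{I\setminus\{a,b\}}+\mathbb{Z}$. They are simple for generic weights. Each convergent integral in the continuation decays exponentially in $\operatorname{Im}\delta$, because the $x$ contour can be rotated. We may therefore shift the inversion contour to the left and collect residues. These residues are analytic in the other $|z_{ij}|^2$, and a Taylor expansion in $z_{ab},\bar z_{ab}$ gives \eqref{powers}.

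\section{The coefficient of the non-integer power}\label{aC}
Here we derive \eqref{branch}. It comes from the facet $S=\{3,\dots,n\}$ with $x=|z_{12}|^2$. Induction in \eqref{lc} gives $g(\omega)\leq\text{const}\cdot\omega_P/\prod_i\omega_i$ for every term, so the series starts no earlier than $x^L$. The pair $(1,2)$ enters each term through at most one factor $1/z_{12}$ or $1/\bar z_{12}$. Hence the higher poles contribute $O(|z_{12}|^{2L+1})$, and only the first pole is needed.

Rescale $\omega_j\to x\omega_j$ for $j\geq3$. The Mellin transform in $x$ then has the form $\int dx\,x^{\delta+L-1}F(x)$. Its residue at $\delta=-L$ is the integral of the leading term of the integrand, continued analytically in the $\Delta_i$. It vanishes for a term that is a pure power of $\omega_n$. This is the usual rule of expansion by regions \cite{SSS}.

We therefore count $z_{12}=O(\tau)$ and $\omega_j=O(\tau^2)$ for $j\geq3$, with $\omega_1+\omega_2=1+O(\tau^2)$. We need $A_P^+$ to relative order $\tau$. For a word $X$, let $1/W_X$ be the product of its energies and of the differences $z_{i,i+1}$ between its neighboring letters. The limit of \eqref{PT} at large $\lambda$ gives $A_Y^+=\omega_YW_Y$ for all-plus words, and $A_X^-=\omega_1^2W_X/\omega_X$ for $X=1\cdots k$. We write
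\begin{equation}
A^+_{1\cdots k}=\rho_k\,\omega_{1\cdots k}W_{1\cdots k},\qquad s_{(k)}=s_{1\cdots k},\qquad z_c=\omega_1z_1+\omega_2z_2 .
\end{equation}
Then $\rho_1=0$, and to the required order
\[
\rho_2=\omega_2^2\,\frac{z_{12}}{\bar z_{12}},\qquad s_{(k)}=s_{12}+\sum_{j=3}^k\omega_j|z_{cj}|^2 .
\]

Divide \eqref{lc} by $\omega_PW_P$ and keep terms through order $\tau^3$. With $X=1\cdots k$ there are three contributions:
\begin{enumerate}
\item The terms $A_X^+A_Y^+$ give $\sum_{j=3}^n\omega_j\bar z_{cj}\,\phi_j$, where $\phi_j=\sum_{k=2}^{j-1}z_{k,k+1}\rho_k$.
\item The terms $A_X^-A_Y^+$ matter only for $k=1$. They give $s_{12}\rho_2+\omega_1\omega_2^2z_{12}\sum_{j\geq3}\omega_jz_{2j}$.
\item For $k\geq2$ we have $G_X^+\simeq-\omega_1\omega_2^2z_{12}W_X$, while the $G_X^-$ terms are of higher order. The sum over $k$ gives $-\omega_1\omega_2^2z_{12}\sum_{j\geq3}\omega_jz_{2j}$.
\end{enumerate}
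The last two sums cancel, leaving
\begin{equation}
s_{(n)}\rho_n=s_{12}\rho_2+\sum_{j=3}^n\omega_j\bar z_{cj}\,\phi_j .
\end{equation}
This equation telescopes, much as in Mahlon's solution for single-minus currents \cite{Mahlon}. Subtract the same equation for $n-1$, and use $s_{(n)}-s_{(n-1)}=\omega_n|z_{cn}|^2$ and $\phi_n=\phi_{n-1}+z_{n-1,n}\rho_{n-1}$. We find that $s_{(n)}(z_{cn}\rho_n-\phi_n)$ does not depend on $n$. At $n=2$ it equals $s_{12}\,\omega_1z_{12}\rho_2$, so
\begin{equation}
\rho_n=\frac{\phi_n}{z_{cn}}+\frac{\omega_1z_{12}\rho_2}{z_{cn}}\,\frac{s_{12}}{s_{(n)}} .
\end{equation}
The first term does not depend on $\omega_n$ and drops out of the residue. At leading order the second term gives
\begin{equation}
A_P^+\to\frac{z_{12}}{\bar z_{12}}\,\frac{\omega_2}{z_{23}\cdots z_{n-1,n}\,z_{2n}\;\omega_3\cdots\omega_n}\;
\frac{s_{12}}{s_{12}+\sum_{j\geq3}\omega_j|z_{2j}|^2}.
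\end{equation}
For $\re\Delta_j>1$ and $\re L<1$, the soft integrals are
\begin{equation}
\int\prod_{j=3}^nd\omega_j\,\omega_j^{\Delta_j-2}\,\frac{s_{12}}{s_{12}+\sum_j\omega_j|z_{2j}|^2}
=\Gamma(1-L)\,s_{12}^{\,L}\prod_{j=3}^n\frac{\Gamma(\Delta_j-1)}{|z_{2j}|^{2(\Delta_j-1)}} .
\end{equation}
With $s_{12}=\omega_1\omega_2|z_{12}|^2$, the remaining integral over $\omega_1+\omega_2=1$ is $B(\Delta_1+L,\Delta_2+L+1)$. This gives \eqref{branch}, and other weights follow by analytic continuation.

\end{document}
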